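\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\T{{\mathbb T}}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\ini}{in}
\newcommand{\ext}{\Lambda}

\begin{document}

\title[Phase retrieval from linearly many product bases]{Phase retrieval from linearly many\\ product bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pure quantum state in finite dimension is determined by its outcome
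probabilities in four suitably chosen orthonormal bases. If the system
consists of $n$ particles which can only be measured one by one, then the
available bases are tensor products of local bases, and four of them no
longer suffice. This leads to the question of how many product bases are
needed to distinguish \emph{all} pure states. For $n$ qubits, the published
upper bounds known to us are exponential in $n$, and the known schemes of linear
size fail on an exceptional set of states. In this paper we determine the
order of growth: $8n-4$ fixed product bases distinguish all pure states of
$n$ qubits, whereas $n+1$ product bases never do. More generally, for every
multipartite system of total dimension $N$ there are $O(\log N)$ product
bases which distinguish all pure states. The proof works with bases that
differ from the standard basis on a hierarchy of infinitesimal scales, and it
tracks a linear space containing the Pl\"ucker vector of a hypothetical pair
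of indistinguishable states.
\end{abstract}

\maketitle

\section{Introduction}

Given unitary matrices $U_1,\dots,U_r \in \C^{N\times N}$, the
finite-dimensional Pauli problem asks whether a vector $\psi\in\C^N$ can be
recovered from the entrywise moduli $|U_1\psi|,\dots,|U_r\psi|$. These data
do not change if $\psi$ is multiplied by an element of
$\T=\{z\in\C:|z|=1\}$. We write $\psi\sim\varphi$ if $\psi\in\T\varphi$, and
we say that $U_1,\dots,U_r$ \emph{do phase retrieval} if
\begin{equation}\label{eq:pr}
   |U_j\psi|=|U_j\varphi| \ \ \forall j\in\{1,\dots,r\}
   \implies \psi\sim\varphi
\end{equation}
for all $\psi,\varphi\in\C^N$. In the language of quantum mechanics, the
rows of $U_j$ form a measurement basis, $|U_j\psi|^2$ is the outcome
distribution in the state $\psi$, and \eqref{eq:pr} says that the $r$ bases
distinguish all pure states. For unrestricted bases the problem is well
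understood. Four generic bases do phase retrieval in every dimension
\cite{MV}, explicit quadruples were found by Jaming \cite{Jaming}, and three
bases are not enough once $N\geq 5$ \cite{HMW,CHST}.

Suppose now that the space is a tensor product
\[
   \C^N=\C^{d_1}\otimes\dots\otimes\C^{d_n},\qquad d_1,\dots,d_n\geq 2.
\]
A unitary matrix is called \emph{local} if it has the form
$Q_1\otimes\dots\otimes Q_n$ with unitary $Q_\ell\in\C^{d_\ell\times d_\ell}$,
and its rows are then called a \emph{product basis}. We denote by
$\mu(d_1,\dots,d_n)$ the least number of local unitaries which do phase
retrieval, and we abbreviate $\mu_n\coloneqq\mu(2,\dots,2)$ in the case of
$n$ qubits. A product basis of $n$ qubits depends on only $2n$ real
parameters, while the set of states has exponentially large dimension. The
transversality arguments which settle the unrestricted problem are therefore
not available.

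Carmeli, Heinosaari, Schultz and Toigo showed that locality has a price: four
product bases cannot distinguish all pure states of two qubits \cite{CHST}.
Ma et al.\ found $7$ and $19$ Pauli product bases which suffice for two and
three qubits, respectively, and left larger systems open \cite{Ma}. For
general $n$, full tomography gives $\mu_n\leq 3^n$, and Liu's restricted
isometry theorem for Pauli observables gives $\mu_n=O(2^nn^6)$ \cite{Liu}. We
have not found a subexponential bound in the literature. There are schemes
with $O(n)$ or fewer product bases \cite{PZD,VD,GA}, but they leave an
exceptional set of states undetermined. For example, the $2n+1$ bases of
\cite{GA} arise from the standard basis by rotating at most one qubit, and
for $n\geq2$ such bases do not distinguish the states
$e_1^{\otimes n}\pm e_2^{\otimes n}$. The present article shows that linearly
many product bases suffice without any exceptions.

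\subsection{Motivation: Tomography with local measurements}

An experiment on a register of $n$ particles typically proceeds as follows.
\begin{enumerate}
   \item A source prepares copies of an unknown pure state $\psi$.
   \item The experimenter selects a \emph{setting}, that is, one rotation
   $Q_\ell$ for each particle. For photons this amounts to positioning wave
   plates in each beam.
   \item Each particle is detected separately. The statistics of the joint
   outcomes estimate $|(Q_1\otimes\dots\otimes Q_n)\psi|^2$.
\end{enumerate}
No entangling gate and no communication between the detectors is required.
The number $\mu(d_1,\dots,d_n)$ is the least number of settings, fixed in
advance, for which this procedure identifies every pure state. Uniqueness for
almost every state is not a substitute, since structured states such as the
GHZ states above are precisely the ones that experiments aim to prepare. We
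stress that we count settings and not copies of the state; for the latter
question see \cite{Grewal}.

\subsection{Contributions}\label{sec:contribution}

Throughout the article we put
\[
   L\coloneqq\sum_{\ell=1}^n\lceil\log_2d_\ell\rceil,
   \qquad
   \kappa\coloneqq
   \begin{cases}
      1, & \text{if every $d_\ell$ is a power of two},\\
      2, & \text{otherwise}.
   \end{cases}
\]
Note that $\log_2N\leq L\leq 2\log_2N$. Our main result reads as follows.

\begin{theorem}\label{thm:main}
Let $k=(3\kappa+1)L-2\kappa$. There exist local unitaries $U_1,\dots,U_k$ and
a diagonal local unitary $\Phi$ such that the $2k$ local unitaries
\[
   U_1,\dots,U_k,\ U_1\Phi,\dots,U_k\Phi
\]
do phase retrieval. In particular, $\mu(d_1,\dots,d_n)\leq 14L-8$, and
$\mu(d_1,\dots,d_n)\leq 8L-4$ if every $d_\ell$ is a power of two.
\end{theorem}

It is complemented by an elementary lower bound.

\begin{proposition}\label{prop:lower}
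For all $d_1,\dots,d_n\geq2$ one has $\mu(d_1,\dots,d_n)\geq n+2$.
\end{proposition}

Together, the two statements determine the order of growth whenever the local
dimensions are bounded.

\begin{corollary}\label{cor:qubits}
For $n$ qubits it holds that
\[
   n+2\leq\mu_n\leq 8n-4.
\]
More generally, if $d_\ell\leq d$ for all $\ell$, then
$n+2\leq\mu(d_1,\dots,d_n)\leq 14\lceil\log_2d\rceil\, n$.
\end{corollary}

The bases need not be implemented exactly, and the recovery is stable.

\begin{corollary}\label{cor:stable}
Let $k$ be as in Theorem \ref{thm:main}. There is a non-empty open set of
$2k$-tuples $(W_1,\dots,W_{2k})$ of local unitaries with the following
property: for each tuple in this set there is a constant $c>0$ such that
\[
   c\,\|\psi\psi^*-\varphi\varphi^*\|
   \leq\max_j\big\|\,|W_j\psi|^2-|W_j\varphi|^2\big\|
   \qquad\forall\,\psi,\varphi\in\C^N.
\]
\end{corollary}

Let us describe the proof of Theorem \ref{thm:main}. Two indistinguishable
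states give a Hermitian matrix $X$ of rank two whose diagonal vanishes in
every measured basis. We remove one qubit at a time. On the qubit which is
being removed, the $j$-th basis differs from the standard basis by an amount
$t^{2j}$ with $t$ infinitesimal. The bases which are fine enough only see a
diagonal block of $X$, and this block is a counterexample with one qubit less.
The coarse bases see the off-diagonal block instead, and they are lost for the
induction. The number of bases lost in a single step may be of order $n$, so a
step-by-step estimate cannot give a linear bound. The main point is that each
loss is paid for. If there are coarse bases, then the off-diagonal block has
rank one to leading order, and the mask $\Phi$ forces one of its two factors to
have many zeros. This confines the Pl\"ucker vector of the range of the
surviving block to a linear space whose dimension decreases exponentially in
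the number of lost bases. That dimension starts below $4^L$ and never
increases, so the total loss is $O(L)$.

Several ingredients have precedents. The reduction to matrices of rank two is
taken from \cite{HMW}. Pairing bases with their images under a diagonal phase
matrix is a feature of Jaming's construction \cite{Jaming}. Rotations on
widely separated scales are used in \cite{LOPT} to construct a non-local
unitary operator that solves the Pauli problem in infinite dimension. Bounding
a generic rank by moving the points into special position is a classical method
of polynomial interpolation \cite{AH}, and initial subspaces are a standard
tool of tropical geometry \cite{MS}.

\subsection{Outline}

Section \ref{sec:prelim} collects the facts on Hermitian matrices, Puiseux
series and initial subspaces that we need. Section \ref{sec:main} contains the
proofs. In Section \ref{sec:zeros} we show that zeros of generic product
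measurements shrink linear spaces. The bases are constructed in Section
\ref{sec:construction}, and the induction is carried out in Section
\ref{sec:induction}. Theorem \ref{thm:main} and Corollary \ref{cor:stable} are
derived in Section \ref{sec:implications}, and Proposition \ref{prop:lower} in
Section \ref{sec:lower}. Two auxiliary lemmas are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hermitian matrices of rank two}

We write $\diag A$ for the vector of diagonal entries of a square matrix $A$,
$\ran A$ for its column space, and $[A,B]=AB-BA$. For $\psi,\varphi\in\C^N$ the
matrix $X=\psi\psi^*-\varphi\varphi^*$ is Hermitian of rank at most two, it
vanishes if and only if $\psi\sim\varphi$, and
\begin{equation}\label{eq:lift}
   \diag(UXU^*)=|U\psi|^2-|U\varphi|^2 .
\end{equation}
Hence $U_1,\dots,U_r$ do phase retrieval provided that no non-zero Hermitian
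matrix $X$ of rank at most two satisfies $\diag(U_jXU_j^*)=0$ for all $j$.

The notions of Hermitian and unitary matrices make sense over $C=R[i]$ for any
real closed field $R$. A Hermitian matrix of rank one over $C$ has the form
$\lambda ww^*$ with $0\neq\lambda\in R$ and $w\neq0$, so its trace is not zero.
Consequently,
\begin{equation}\label{eq:traceless}
   \text{a non-zero Hermitian matrix of trace zero has rank at least two.}
\end{equation}

For a finite set $B$ we use the standard coordinates on $C^B$, and the induced
coordinates on the exterior power $\ext^rC^B$, which are indexed by the
$r$-element subsets of $B$. A subspace is \emph{defined over} a subfield
$F\subseteq C$ if it has a basis with coordinates in $F$. If $P\subseteq C^B$
has dimension $r$, then $\ext^rP$ is the line spanned by the Pl\"ucker vector
of $P$.

\subsection{Puiseux series}

Let $R_0\coloneqq\R$, and for $h\geq1$ let $R_h$ be the field of Puiseux series
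in a variable $t_h$ with coefficients in $R_{h-1}$. Then $C_h\coloneqq R_h[i]$
is the field of Puiseux series in $t_h$ over $C_{h-1}$, and conjugation acts on
the coefficients. We rely on two classical results, both of which can be found
in \cite[Chapter 2]{BPR}.

\begin{theorem}\label{thm:tarski}
\leavevmode
\begin{enumerate}
   \item The field of Puiseux series over a real closed field is real closed.
   In particular, every $R_h$ is real closed.
   \item \emph{(Tarski--Seidenberg)} A first-order sentence in the language of
   ordered fields holds in one real closed field if and only if it holds in
   every real closed field.
\end{enumerate}
\end{theorem}

Fix $h\geq1$ and write $t=t_h$. For a non-zero vector or matrix $A$ over $C_h$,
let $\nu(A)\in\Q$ be the least exponent of $t$ that occurs in $A$, and let
$\lc A$ be the coefficient of $t^{\nu(A)}$. Thus $\lc A$ is a non-zero vector or
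matrix over $C_{h-1}$. We set $\nu(0)=\infty$, and $O(t^a)$ stands for a term
with $\nu\geq a$. If $\nu(A)\geq0$, then $A(0)$ is the coefficient of $t^0$.

\subsection{Initial subspaces}

The \emph{initial subspace} of a subspace $W\subseteq C_h^B$ is
\[
   \ini W\coloneqq\mathrm{span}\,\{\lc w:0\neq w\in W\}\subseteq C_{h-1}^B .
\]

\begin{lemma}\label{lma:initial}
Let $W\subseteq C_h^B$ be a subspace. Then the following holds:
\begin{enumerate}
   \item $\dim\ini W=\dim W$.
   \item If $W$ is defined over $F(t_h)$ for a subfield $F\subseteq C_{h-1}$,
   then $\ini W$ is defined over $F$.
   \item If $\dim W=2$, then $\ini(\ext^2W)=\ext^2(\ini W)$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix \ref{appendix:A}.
\end{proof}

The next lemma passes information on the range of a matrix to the leading
coefficient of a diagonal block.

\begin{lemma}\label{lma:descent}
Let $X$ be a Hermitian $B\times B$ matrix of rank two over $C_h$, let
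$P=\ran X$, and let $\Omega\subseteq\ext^2C_h^B$ be a subspace containing
$\ext^2P$. Let $B'\subseteq B$, let $\pi\colon C_h^B\to C_h^{B'}$ be the
coordinate projection, and let $Z$ be the $B'\times B'$ submatrix of $X$.
Suppose that $Z\neq0$ and that $\lc Z$ has trace zero. Then $\lc Z$ has rank
two,
\[
   \ran(\lc Z)=\ini(\pi P),\qquad\text{and}\qquad
   \ext^2\ran(\lc Z)\subseteq\ini\big((\ext^2\pi)\Omega\big).
\]
\end{lemma}
\begin{proof}
The columns of $Z$ lie in $\pi P$. Every non-zero column of $\lc Z$ is the
leading coefficient of the corresponding column of $Z$, so
$\ran(\lc Z)\subseteq\ini(\pi P)$. The left-hand side has dimension at least two
by \eqref{eq:traceless}, and the right-hand side has dimension
$\dim\pi P\leq2$. Hence the two spaces coincide and $\dim\pi P=2$. Since
$\ext^2(\pi P)\subseteq(\ext^2\pi)\Omega$, the last claim follows from Lemma
\ref{lma:initial}(3).
\end{proof}

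\section{Main results}\label{sec:main}

\subsection{Zeros of generic product measurements}\label{sec:zeros}

We begin with an uncertainty principle for generic tensor products of
matrices. It is important that the subspace $\Omega$ in the statement is
arbitrary, since this allows us to apply the lemma repeatedly.

\begin{lemma}\label{lma:zeros}
Let $F\subseteq C$ be fields, let $V=C^{e_1}\otimes\dots\otimes C^{e_n}$, let
$r\in\{1,2\}$, and let $\Omega\subseteq\ext^rV$ be a subspace defined over $F$.
For $j$ in a finite set $J$ let
\[
   M_j=G_{1j}\otimes\dots\otimes G_{nj},\qquad
   G_{\ell j}\in C^{f_\ell\times e_\ell}.
\]
Assume that the entries of all the matrices $G_{\ell j}$ are algebraically
independent over $F$, let $F'$ be the field that they generate over $F$, and put
$\eta\coloneqq\prod_\ell\min\{1,f_\ell/e_\ell\}$.

Let $P\subseteq V$ be an $r$-dimensional subspace with $\ext^rP\subseteq\Omega$,
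let $0\neq u\in P$, and let $\alpha_j\in[0,1]$ be the proportion of entries of
$M_ju$ which are zero. Then $\ext^rP$ is contained in a subspace $\Omega'$ which
is defined over $F'$ and satisfies
\[
   \dim\Omega'\leq r\,\dim\Omega\,\prod_{j\in J}(1-\eta\alpha_j).
\]
\end{lemma}
\begin{proof}
Let $E_j$ be the set of indices at which $M_ju$ vanishes, and let $M$ be the
matrix formed by the rows of $M_j$ with index in $E_j$, for all $j\in J$. Put
\[
   \Omega'\coloneqq\Omega\cap\ker(\ext^rM).
\]
This space is defined over $F'$. It contains $\ext^rP$ because $Mu=0$.

Fix a basis of $\Omega$ with coordinates in $F$. In this basis, the restriction
of $\ext^rM$ to $\Omega$ is a matrix whose entries are polynomials over $F$ in
the entries of the $G_{\ell j}$. By algebraic independence, its rank does not
increase if we keep the sets $E_j$ and replace the $G_{\ell j}$ by arbitrary
matrices $\tilde G_{\ell j}$ over $F$. Writing $\tilde M_j$ and $\tilde M$ for
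the resulting matrices, we obtain
\begin{equation}\label{eq:semicont}
   \dim\Omega'\leq\dim\big(\Omega\cap\ker(\ext^r\tilde M)\big).
\end{equation}

We choose the $\tilde G_{\ell j}$ independently and uniformly at random among the
$0$-$1$ matrices of size $f_\ell\times e_\ell$ with exactly
$\min\{e_\ell,f_\ell\}$ ones, no two of which share a row or a column. Call a
coordinate $x$ of $V$ \emph{covered} if the $x$-th coordinate functional is a
row of $\tilde M$. A given row of $\tilde M_j$ equals this functional with
probability
\[
   \prod_{\ell=1}^n\frac{\min\{e_\ell,f_\ell\}}{e_\ell f_\ell}
   =\frac{\eta}{f_1\cdots f_n},
\]
and for different rows of $\tilde M_j$ these events are disjoint. Since
$|E_j|=\alpha_jf_1\cdots f_n$, the probability that $x$ is not covered equals
$\sigma\coloneqq\prod_j(1-\eta\alpha_j)$.

Select $\dim\Omega$ coordinates of $\ext^rV$ such that the projection onto these
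coordinates is injective on $\Omega$. Each of them is an $r$-element set of
coordinates of $V$. If all $r$ elements of such a set are covered, then the
corresponding coordinate vanishes on $\ker(\ext^r\tilde M)$. The right-hand side
of \eqref{eq:semicont} is therefore at most the number of selected sets which
contain an uncovered element. The expectation of this number is at most
$r\sigma\dim\Omega$, which proves the lemma.
\end{proof}

\subsection{Construction of the bases}\label{sec:construction}

Let $k\geq1$. We construct $k$ local unitaries and a diagonal matrix over $C_L$.
For $n$ qubits one has $L=n$, the $h$-th step below acts on the $h$-th qubit, and
the matrices $H_j$ are scalars. The reader may wish to keep this case in mind.

\subsubsection{Boxes}

Put $L_\ell\coloneqq\sum_{s\leq\ell}\lceil\log_2d_s\rceil$ and
$L_0\coloneqq0$. The factor $\ell$ is called \emph{active} at level
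$h\in\{1,\dots,L\}$ if $L_{\ell-1}<h\leq L_\ell$. We define partitions
$\mathcal P_\ell^h$ of $\{1,\dots,d_\ell\}$ into intervals by downward recursion
on $h$. The partition $\mathcal P_\ell^L$ consists of a single interval. If $\ell$
is not active at level $h$, then $\mathcal P_\ell^{h-1}=\mathcal P_\ell^h$. If
$\ell$ is active, then $\mathcal P_\ell^{h-1}$ arises by splitting each
$I\in\mathcal P_\ell^h$ with $|I|\geq2$ into its first $\lceil|I|/2\rceil$
elements $I^0$ and its remaining elements $I^1$. Observe that
\begin{equation}\label{eq:halves}
   \frac1\kappa\leq\frac{|I^1|}{|I^0|}\leq1 .
\end{equation}

A \emph{box of level $h$} is a set $B=I_1\times\dots\times I_n$ with
$I_\ell\in\mathcal P_\ell^h$. The only box of level $L$ is the full index set,
and the boxes of level $0$ are single points. A box of level $h\geq1$ is either
also a box of level $h-1$, or it splits into two boxes $B_0,B_1$ of level $h-1$,
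which are obtained by replacing the active interval $I$ by $I^0$ and $I^1$.

\subsubsection{The matrices}

Choose real numbers
\[
   \xi_{\ell j}(x,y),\qquad 1\leq\ell\leq n,\quad 1\leq j\leq k,\quad
   1\leq x,y\leq d_\ell,
\]
which are algebraically independent over $\Q$. For $0\leq h\leq L$ and
$0\leq m\leq k$ let
\[
   F_{h,m}\coloneqq\Q\big(i,\,t_1,\dots,t_h,\ \xi_{\ell j}(x,y):j\leq m\big)
   \subseteq C_h .
\]
Then $F_{h,m}=F_{h-1,m}(t_h)$, and the numbers $\xi_{\ell j}(x,y)$ with $j>m$ are
algebraically independent over $F_{h,m}$.

Let $U_j^{(0)}$ be the tensor product over $\ell$ of the diagonal unitary
matrices with entries
\[
   \frac{1+i\xi_{\ell j}(x,x)}{1-i\xi_{\ell j}(x,x)},\qquad 1\leq x\leq d_\ell,
\]
and let $D^{(0)}\coloneqq0$. Now let $h\geq1$ and let $\ell$ be active at level
$h$. We define two $d_\ell\times d_\ell$ matrices $\Gamma_{j,h}$ and $\Pi_h$, both
block-diagonal with respect to $\mathcal P_\ell^h$. On a one-point interval both
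are zero. On an interval $I=I^0\cup I^1$ they are
\[
   \Gamma_{j,h}=\begin{pmatrix}0&H_j\\-H_j^*&0\end{pmatrix},\qquad
   \Pi_h=\begin{pmatrix}\mathrm{Id}&0\\0&0\end{pmatrix},
\]
where
\[
   H_j(x,y)\coloneqq\xi_{\ell j}(x,y)+i\xi_{\ell j}(y,x),
   \qquad x\in I^0,\ y\in I^1 .
\]
We let $\Gamma_{j,h}$, $\Pi_h$ and $H_j$ act on tensor products through the
$\ell$-th factor. As $\Gamma_{j,h}$ is skew-Hermitian, its Cayley transform
\begin{equation}\label{eq:cayley}
   K_{j,h}\coloneqq
   \big(\mathrm{Id}+\tfrac12t_h^{2j}\Gamma_{j,h}\big)
   \big(\mathrm{Id}-\tfrac12t_h^{2j}\Gamma_{j,h}\big)^{-1}
   =\mathrm{Id}+t_h^{2j}\Gamma_{j,h}+O(t_h^{4j})
\end{equation}
is a local unitary over $C_h$. We set
\begin{equation}\label{eq:recursion}
   U_j^{(h)}\coloneqq U_j^{(h-1)}K_{j,h},\qquad
   D^{(h)}\coloneqq\Pi_h+t_hD^{(h-1)} .
\end{equation}
Thus $U_j^{(h)}$ is a local unitary over $C_h$, and $D^{(h)}$ is a sum of diagonal
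matrices over $R_h$, each of which acts on a single factor. By induction on $h$,
both leave $C_h^B$ invariant for every box $B$ of level $h$.

\begin{definition}
Let $B$ be a box of level $h$, and let $U_j$ and $D$ be the restrictions of
$U_j^{(h)}$ and $D^{(h)}$ to $C_h^B$. A Hermitian $B\times B$ matrix $X$ over
$C_h$ is called \emph{$j$-invisible at level $h$} if
\[
   \diag(U_jXU_j^*)=0\qquad\text{and}\qquad\diag(U_j[D,X]U_j^*)=0 .
\]
\end{definition}

The first condition implies that $X$ has trace zero. Although the matrices
$U_j^{(h)}$ are infinitesimally close to diagonal matrices, they are generic in
the algebraic sense.

\begin{lemma}\label{lma:generic}
Let $B=I_1\times\dots\times I_n$ be a box of level $h$. The restriction of
$U_j^{(h)}$ to $C_h^B$ has the form $Q_{1j}\otimes\dots\otimes Q_{nj}$, where
$Q_{\ell j}$ is a unitary $I_\ell\times I_\ell$ matrix with entries in $F_{h,j}$.
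Moreover, for every $m$ the following family is algebraically independent over
$F_{h,m}$: the entries of all $Q_{\ell j}$ with $j>m$, together with all
$\xi_{\ell j}(x,y)$ with $j>m$ and $(x,y)\notin I_\ell\times I_\ell$.
\end{lemma}
\begin{proof}
See Appendix \ref{appendix:B}.
\end{proof}

\subsection{Counting the bases that miss a matrix of rank two}\label{sec:induction}

The following proposition is the core of the article. The index $m$ counts the
bases which have been lost so far, and the space $\Omega$ records what has been
learned from them.

\begin{proposition}\label{prop:induction}
Let $B$ be a box of level $h$, let $0\leq m<k$, and let
$\Omega\subseteq\ext^2C_h^B$ be a subspace defined over $F_{h,m}$. Suppose that
$X$ is a Hermitian $B\times B$ matrix of rank two over $C_h$ such that
\begin{enumerate}
   \item $\ext^2\ran X\subseteq\Omega$,
   \item $X$ is $j$-invisible at level $h$ for every $j$ with $m<j\leq k$.
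\end{enumerate}
Then
\begin{equation}\label{eq:bound}
   k-m\leq\kappa\log_2\dim\Omega+(\kappa+1)h-\kappa .
\end{equation}
\end{proposition}
\begin{proof}
We use induction on $h$. A box of level $0$ is a single point and carries no
matrix of rank two, so there is nothing to prove for $h=0$. Let $h\geq1$, and
write $t=t_h$ and $P=\ran X$. After multiplying $X$ by a power of $t$ we may
assume that $\nu(X)=0$.

Suppose first that $B$ is also a box of level $h-1$. On $C_h^B$ we then have
$U_j^{(h)}=U_j^{(h-1)}$ and $D^{(h)}=tD^{(h-1)}$. Hence $\lc X$ is $j$-invisible
at level $h-1$ for $m<j\leq k$. By Lemmas \ref{lma:initial} and
\ref{lma:descent}, the induction hypothesis applies to $\lc X$ and $\ini\Omega$,
and it gives \eqref{eq:bound}.

From now on we assume that $B$ splits into $B_0$ and $B_1$, and we write
\[
   X=\begin{pmatrix}Z_0&Y\\Y^*&Z_1\end{pmatrix},\qquad
   z_b\coloneqq\nu(Z_b)\in[0,\infty].
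\]
For $b\in\{0,1\}$ let $\pi_b$ be the coordinate projection onto $C_h^{B_b}$, and
put
\[
   \Omega_b\coloneqq\ini\big((\ext^2\pi_b)\Omega\big).
\]
By Lemma \ref{lma:initial}, the space $\Omega_b$ is defined over $F_{h-1,m}$ and
$\dim\Omega_b\leq\dim\Omega$.

\medskip
\textbf{Step 1: Fine and coarse bases.}
Let $U_{b,j}$ and $D_b$ be the restrictions of $U_j^{(h-1)}$ and $D^{(h-1)}$ to
the block $B_b$. They do not depend on $t$. We abbreviate
$\delta_{b,j}(A)\coloneqq\diag(U_{b,j}AU_{b,j}^*)$. By \eqref{eq:recursion}, on
$C_h^B$ we have $U_j^{(h)}=(U_{0,j}\oplus U_{1,j})K_{j,h}$ and
\[
   [D^{(h)},X]=
   \begin{pmatrix}t[D_0,Z_0]&Y+O(t)\\-Y^*+O(t)&t[D_1,Z_1]\end{pmatrix}.
\]
If $A=(A_{bb'})$ is a block matrix with $\nu(A)\geq0$, then \eqref{eq:cayley}
gives
\[
   K_{j,h}AK_{j,h}^*=A+t^{2j}[\Gamma_{j,h},A]+O(t^{4j}),
\]
and the diagonal blocks of $[\Gamma_{j,h},A]$ are $A_{01}H_j^*+H_jA_{10}$ and
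$-H_j^*A_{01}-A_{10}H_j$. We apply this to $A=X$ and to $A=[D^{(h)},X]$. With
\[
   S_{0,j}\coloneqq YH_j^*,\qquad S_{1,j}\coloneqq-H_j^*Y,
\]
assumption (2) yields, for $b\in\{0,1\}$ and $m<j\leq k$,
\begin{align}
   \delta_{b,j}\big(Z_b+t^{2j}(S_{b,j}+S_{b,j}^*)\big)&=O(t^{4j}),
   \label{eq:E1}\\
   \delta_{b,j}\big(t[D_b,Z_b]+t^{2j}(S_{b,j}-S_{b,j}^*)\big)&=O(t^{2j+1}).
   \label{eq:E2}
\end{align}
If $2j>z_b+1$, we compare the coefficients of $t^{z_b}$ in \eqref{eq:E1} and of
$t^{z_b+1}$ in \eqref{eq:E2}. This shows that
\begin{equation}\label{eq:fine}
   2j>z_b+1\implies\lc Z_b\text{ is $j$-invisible at level $h-1$}.
\end{equation}
If $2j<z_b$, we add the coefficients of $t^{2j}$ in the two equations and find
that
\begin{equation}\label{eq:coarse}
   2j<z_b\implies\delta_{b,j}\big(S_{b,j}(0)\big)=0 .
\end{equation}

Suppose that $z_b=0$ for some $b$. Then \eqref{eq:fine} applies to every $j$ with
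$m<j\leq k$. By Lemma \ref{lma:descent}, the induction hypothesis applies to
$\lc Z_b$ and $\Omega_b$, and \eqref{eq:bound} follows. It remains to treat the
case $z_0,z_1>0$.

\medskip
\textbf{Step 2: The coarse bases produce zeros.}
In the remaining case
\[
   \lc X=\begin{pmatrix}0&Y(0)\\Y(0)^*&0\end{pmatrix}.
\]
This matrix has rank two by Lemma \ref{lma:descent}, applied with $B'=B$. Hence
$Y(0)$ has rank one, say
\[
   Y(0)=u_0u_1^*,\qquad 0\neq u_b\in C_{h-1}^{B_b}.
\]
Choose $a\in\{0,1\}$ with $z_a=\max\{z_0,z_1\}$, and let
\[
   J\coloneqq\{j:m<j\leq k,\ 2j<z_a\}=\{m+1,\dots,m+p\},\qquad p\geq0 .
\]
For $j\in J$ define
\[
   (M_{0,j},M_{1,j})\coloneqq
   \begin{cases}
      (U_{0,j},\ U_{0,j}H_j), & a=0,\\
      (U_{1,j}H_j^*,\ U_{1,j}), & a=1 .
   \end{cases}
\]
Then $U_{a,j}S_{a,j}(0)U_{a,j}^*=\pm(M_{0,j}u_0)(M_{1,j}u_1)^*$. By
\eqref{eq:coarse}, the vectors $M_{0,j}u_0$ and $M_{1,j}u_1$ have disjoint
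supports. If $\alpha_{b,j}$ denotes the proportion of entries of $M_{b,j}u_b$
which are zero, we therefore have
\begin{equation}\label{eq:disjoint}
   \alpha_{0,j}+\alpha_{1,j}\geq1\qquad\forall j\in J .
\end{equation}

We claim that for each fixed $b$, the matrices $M_{b,j}$, $j\in J$, satisfy the
hypothesis of Lemma \ref{lma:zeros} with $F=F_{h-1,m}$ and
$F'\subseteq F_{h-1,m+p}$. For $b=a$ this is Lemma \ref{lma:generic} for the box
$B_a$ of level $h-1$. For $b\neq a$, the factor $Q_{\ell j}$ of $U_{a,j}$ at the
index $\ell$ that is active at level $h$ is replaced by $Q_{\ell j}H_j$ or by
$Q_{\ell j}H_j^*$. The real and imaginary parts of the entries of $H_j$ are
parameters $\xi_{\ell j}(x,y)$ with $(x,y)\notin I^a\times I^a$. By Lemma
\ref{lma:generic}, the entries of the matrices $H_j$, $j\in J$, are thus
algebraically independent over the field generated by $F$ and the entries of all
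factors of the $U_{a,j}$. The same holds for the matrices $H_j^*$. Multiplication
by the invertible matrices $Q_{\ell j}$ preserves this independence, and the claim
follows.

By \eqref{eq:halves}, the constant $\eta_b$ which Lemma \ref{lma:zeros} attaches
to the matrices $M_{b,j}$ satisfies $\eta_1=1$ and $\eta_0\geq1/\kappa$. Using
\eqref{eq:disjoint} we obtain
\[
   (1-\eta_0\alpha_{0,j})(1-\eta_1\alpha_{1,j})
   \leq\Big(1-\frac{\alpha_{0,j}}{\kappa}\Big)\alpha_{0,j}
   \leq\frac\kappa4=4^{-1/\kappa},
\]
where the last equality holds since $\kappa\in\{1,2\}$. Taking the product over
$j\in J$, we see that there is a $b\in\{0,1\}$ with
\begin{equation}\label{eq:gain}
   \prod_{j\in J}(1-\eta_b\alpha_{b,j})\leq2^{-p/\kappa}.
\end{equation}
We fix this $b$ for the rest of the proof.

\medskip
\textbf{Step 3: The case $k\leq m+p+1$.}
The range of $\lc X$ is spanned by $(u_0,0)$ and $(0,u_1)$, so Lemma
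\ref{lma:descent} shows that $(u_0,0)\wedge(0,u_1)\in\ini\Omega$. Choose
$y\in B_{1-b}$ such that the $y$-th entry of $u_{1-b}$ is not zero, and consider
the linear map $\ext^2C_{h-1}^B\to C_{h-1}^{B_b}$ which sends $\omega$ to
$(\omega_{xy})_{x\in B_b}$. The image of $\ini\Omega$ under this map is defined
over $F_{h-1,m}$, has dimension at most $\dim\Omega$, and contains $u_b$. Lemma
\ref{lma:zeros} with $r=1$ and \eqref{eq:gain} give
$1\leq2^{-p/\kappa}\dim\Omega$. Therefore
\[
   k-m\leq p+1\leq\kappa\log_2\dim\Omega+1,
\]
which implies \eqref{eq:bound} because $h\geq1$.

\medskip
\textbf{Step 4: The case $k\geq m+p+2$.}
Put $m'\coloneqq m+p+1<k$. Since $m'\notin J$, we have $z_b\leq z_a\leq2m'$. In
particular $Z_b\neq0$, and every $j>m'$ satisfies $2j>z_b+1$. By \eqref{eq:fine},
the matrix $\lc Z_b$ is $j$-invisible at level $h-1$ for $m'<j\leq k$. Lemma
\ref{lma:descent} now shows that $\lc Z_b$ has rank two and that its range $P'$
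satisfies
\[
   P'=\ini(\pi_bP),\qquad\ext^2P'\subseteq\Omega_b .
\]

The columns of $Y$ lie in $\pi_0P$, and the columns of $Y^*$ lie in $\pi_1P$.
Hence the columns of $Y(0)=u_0u_1^*$ lie in $\ini(\pi_0P)$, and those of
$Y(0)^*=u_1u_0^*$ lie in $\ini(\pi_1P)$. It follows that $u_b\in P'$. We may
therefore apply Lemma \ref{lma:zeros} with $r=2$ to $\Omega_b$, $P'$ and $u_b$.
In view of \eqref{eq:gain}, it provides a subspace $\Omega'\supseteq\ext^2P'$
which is defined over $F_{h-1,m+p}\subseteq F_{h-1,m'}$ and satisfies
\[
   \dim\Omega'\leq2^{1-p/\kappa}\dim\Omega .
\]
The induction hypothesis, applied to $\lc Z_b$, $\Omega'$ and $m'$, yields
\[
   k-m-p-1\leq\kappa-p+\kappa\log_2\dim\Omega+(\kappa+1)(h-1)-\kappa .
\]
The terms $-p$ cancel, and what remains is \eqref{eq:bound}.
\end{proof}

\subsection{Implications for phase retrieval}\label{sec:implications}

We first return from Puiseux series to complex numbers.

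\begin{proposition}\label{prop:real}
Let $k=(3\kappa+1)L-2\kappa$. There exist local unitaries
$U_1,\dots,U_k\in\C^{N\times N}$ and a matrix $D=\Delta_1+\dots+\Delta_n$, where
$\Delta_\ell$ is a real diagonal matrix acting on the $\ell$-th factor, such that
no non-zero Hermitian matrix $X\in\C^{N\times N}$ of rank at most two satisfies
\begin{equation}\label{eq:invisible}
   \diag(U_jXU_j^*)=\diag(U_j[D,X]U_j^*)=0\qquad\forall j\in\{1,\dots,k\}.
\end{equation}
\end{proposition}
\begin{proof}
For fixed $d_1,\dots,d_n$, the assertion is a first-order sentence about the real
and imaginary parts of finitely many matrix entries; the rank condition is the
vanishing of all $3\times3$ minors. By Theorem \ref{thm:tarski} it suffices to
prove it with $R_L$ and $C_L$ in place of $\R$ and $\C$.

Take $U_j=U_j^{(L)}$ and $D=D^{(L)}$, and suppose that a non-zero Hermitian matrix
$X$ of rank at most two satisfies \eqref{eq:invisible}. By \eqref{eq:traceless}
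its rank is exactly two. We apply Proposition \ref{prop:induction} with $h=L$,
$m=0$ and $\Omega=\ext^2C_L^N$. Since $\dim\Omega=\binom N2<2^{2L-1}$, we get
\[
   k<\kappa(2L-1)+(\kappa+1)L-\kappa=(3\kappa+1)L-2\kappa,
\]
contrary to the choice of $k$.
\end{proof}

The commutator in \eqref{eq:invisible} is a derivative, which we now replace by a
difference quotient.

\begin{theorem}[Thm.~\ref{thm:main} and Cor.~\ref{cor:stable} in Sec.~\ref{sec:contribution}]\label{thm:final}
Let $k=(3\kappa+1)L-2\kappa$, and let $\mathcal U$ be the set of all $2k$-tuples
$(W_1,\dots,W_{2k})$ of local unitaries for which there is a $c>0$ such that
\begin{equation}\label{eq:stable}
   c\,\|X\|\leq\max_j\|\diag(W_jXW_j^*)\|
\end{equation}
for every Hermitian matrix $X$ of rank at most two. Then the following holds:
\begin{enumerate}
   \item $\mathcal U$ contains a tuple of the form
   $(U_1,\dots,U_k,U_1\Phi,\dots,U_k\Phi)$ with a diagonal local unitary $\Phi$.
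   \item $\mathcal U$ is open, and every tuple in $\mathcal U$ does phase
   retrieval and satisfies the estimate in Corollary \ref{cor:stable}.
\end{enumerate}
\end{theorem}
\begin{proof}
The set $\mathcal K$ of Hermitian matrices of rank at most two and norm one is
compact. By homogeneity, a tuple belongs to $\mathcal U$ if and only if the
right-hand side of \eqref{eq:stable} has no zero on $\mathcal K$.

\textbf{Proof of (1).}
Let $U_j$ and $D$ be as in Proposition \ref{prop:real}. For $s\in\R$ the matrix
$e^{isD}$ is a diagonal local unitary. For $s\neq0$ consider the linear map
\[
   T_s(X)\coloneqq\Big(\diag(U_jXU_j^*),\
   \tfrac1s\diag\big(U_j(e^{isD}Xe^{-isD}-X)U_j^*\big)\Big)_{j=1}^k .
\]
As $s\to0$, it converges uniformly on $\mathcal K$ to
\[
   T_0(X)\coloneqq\Big(\diag(U_jXU_j^*),\ i\diag(U_j[D,X]U_j^*)\Big)_{j=1}^k ,
\]
which has no zero on $\mathcal K$. Hence $T_s$ has no zero on $\mathcal K$ for
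some $s\neq0$. Put $\Phi\coloneqq e^{isD}$. If the diagonals of $U_jXU_j^*$ and
$(U_j\Phi)X(U_j\Phi)^*$ vanish for all $j$, then $T_s(X)=0$, so
$X\notin\mathcal K$. This proves (1).

\textbf{Proof of (2).}
The minimum over $\mathcal K$ of the right-hand side of \eqref{eq:stable} depends
continuously on the tuple, so $\mathcal U$ is open. The remaining claims follow by
inserting $X=\psi\psi^*-\varphi\varphi^*$ into \eqref{eq:stable} and using
\eqref{eq:lift}.
\end{proof}

Since $2k=8L-4$ for $\kappa=1$ and $2k=14L-8$ for $\kappa=2$, this also proves the
bounds on $\mu$ in Theorem \ref{thm:main}.

\subsection{Non-uniqueness for $n+1$ product bases}\label{sec:lower}

For the lower bound we use two vectors $u+iv$ and $u-iv$ with complex conjugate
coefficients, which have the same intensities whenever the cross terms of $u$ and
$v$ are real. This device is used by Grohs and Liehr for the sampled short-time
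Fourier transform \cite{GL}. On each factor we choose the vectors as in the proof
that two bases never suffice \cite[Proposition 1]{CHST}, which goes back to
Finkelstein \cite{Fin}.

\begin{proposition}[Prop.~\ref{prop:lower} in Sec.~\ref{sec:contribution}]
Let $U_j=Q_{1j}\otimes\dots\otimes Q_{nj}$, $1\leq j\leq n+1$, be local unitaries.
Then there exist $\psi,\varphi\in\C^N$ such that
\[
   |U_j\psi|=|U_j\varphi|\ \ \forall j\in\{1,\dots,n+1\}
   \qquad\text{and}\qquad\psi\nsim\varphi .
\]
\end{proposition}
\begin{proof}
Fix $\ell\in\{1,\dots,n\}$, and put $u_\ell\coloneqq Q_{\ell\ell}^*e_1$ and
$a\coloneqq Q_{\ell,n+1}u_\ell$, where $e_1,e_2,\dots$ are the standard basis
vectors. If $a_x=0$ for some $x$, let $b\coloneqq e_x$. Otherwise let
$b\coloneqq e_1/\overline{a_1}-e_2/\overline{a_2}$. In both cases $b\neq0$, and the
numbers $a_x\overline{b_x}$ are real and sum to zero. Thus
$v_\ell\coloneqq Q_{\ell,n+1}^*b$ is a non-zero vector orthogonal to $u_\ell$.

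Let $u\coloneqq u_1\otimes\dots\otimes u_n$ and
$v\coloneqq v_1\otimes\dots\otimes v_n$. For $j\leq n$, the vectors
$Q_{jj}u_j=e_1$ and $Q_{jj}v_j$ are orthogonal and hence have disjoint supports.
So the entrywise product $(U_ju)\overline{(U_jv)}$ is zero. For $j=n+1$ this
product is real by construction. Therefore
\[
   |U_j(u+iv)|^2-|U_j(u-iv)|^2
   =4\,\mathrm{Im}\big((U_ju)\overline{(U_jv)}\big)=0
\]
for every $j\leq n+1$. As $u$ and $v$ are non-zero and orthogonal, the vectors
$\psi=u+iv$ and $\varphi=u-iv$ are linearly independent.
\end{proof}

Corollary \ref{cor:qubits} follows by combining this proposition with Theorem
\ref{thm:main}.

\section{Conclusion}

We have shown that the number of product bases needed to distinguish all pure
states of $n$ particles of bounded dimension is of exact order $n$. For qubits it
lies between $n+2$ and $8n-4$, compared with four bases if entangled measurements
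are allowed and $3^n$ product bases for full tomography.

Some questions are left open. We do not know the exact value of $\mu_n$, nor
whether the factor $\log d$ in Corollary \ref{cor:qubits} is needed. The bases are
obtained through the Tarski--Seidenberg principle, and the proof gives no useful
bound on the stability constant. It produces an open set of good tuples, and it
does not show that almost every tuple of $O(n)$ product bases is good. Finally,
Step 2 of Proposition \ref{prop:induction} uses that the off-diagonal block has
rank one to leading order. It would be interesting to know whether $O(n)$ product
bases also distinguish all mixed states of a fixed rank.

\section{Appendix}

\subsection{Proof of Lemma \ref{lma:initial}}\label{appendix:A}

Let $q=\dim W$, and let $A$ be a $B\times q$ matrix whose columns form a basis of
$W$. In the situation of (2) we choose its entries in $F(t_h)$. Among the
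$q\times q$ submatrices of $A$, let $A'$ be one for which $\nu(\det A')$ is
minimal, and replace $A$ by $A(A')^{-1}$. By Cramer's rule we now have
$\nu(A)\geq0$. Moreover, $A$ contains the $q\times q$ identity matrix as a
submatrix, so $A(0)$ has rank $q$. It follows that every non-zero $w=Ay\in W$
satisfies $\lc w=A(0)\lc y$. Hence $\ini W=\ran A(0)$, which proves (1). If the
entries of $A$ lie in $F(t_h)$, then those of $A(0)$ lie in $F$, which proves (2).
If $q=2$ and $a_1,a_2$ are the columns of $A$, then
$\lc(a_1\wedge a_2)=a_1(0)\wedge a_2(0)$, which proves (3). \qed

\subsection{Proof of Lemma \ref{lma:generic}}\label{appendix:B}

By \eqref{eq:recursion}, the $\ell$-th factor of $U_j^{(h)}$ is the product of a
diagonal phase matrix and of the Cayley transforms $K_{j,h'}$ for those
$h'\leq h$ at which $\ell$ is active. All of these matrices are block-diagonal with
respect to $\mathcal P_\ell^h$. The block $Q_{\ell j}$ belonging to $I=I_\ell$ is
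therefore unitary, and its entries are rational functions over
$\Q(i,t_1,\dots,t_h)$ of the $|I|^2$ parameters $\xi_{\ell j}(x,y)$ with
$x,y\in I$. In particular, they lie in $F_{h,j}$.

Regard these parameters as variables, and differentiate $Q_{\ell j}$ at the point
where all of them are zero. At this point every factor of the product is the
identity. Let $E_{xy}$ denote the matrix units. The derivative with respect to
$\xi_{\ell j}(x,x)$ is $2iE_{xx}$. Two elements $x<y$ of $I$ are separated by the
splitting at exactly one level $h'\leq h$, and the derivatives with respect to
$\xi_{\ell j}(x,y)$ and $\xi_{\ell j}(y,x)$ are
\[
   t_{h'}^{2j}(E_{xy}-E_{yx})\qquad\text{and}\qquad
   i\,t_{h'}^{2j}(E_{xy}+E_{yx}).
\]
These $|I|^2$ matrices are linearly independent. By the Jacobian criterion, the
$|I|^2$ entries of $Q_{\ell j}$ are algebraically independent rational functions of
the $|I|^2$ parameters. Consequently, these parameters are algebraic over the field
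generated by $\Q(i,t_1,\dots,t_h)$ and the entries of $Q_{\ell j}$.

Different pairs $(\ell,j)$ involve disjoint sets of parameters. The family in the
statement thus has the same cardinality as the family of all $\xi_{\ell j}(x,y)$
with $j>m$, and the two families generate extensions of $F_{h,m}$ with the same
algebraic closure. As the second family is algebraically independent over
$F_{h,m}$, so is the first. \qed

\end{document}
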